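\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cSO}{\mathcal{SO}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PGL{{\rm PGL}}
\def\SO{{\rm SO}}
\def\PGSO{{\rm PGSO}}
\def\Spin{{\rm Spin}}
\def\Ad{{\rm Ad}}
\def\tr{{\rm tr}\,}

\begin{document}

\title[Adjoint lifting for $\GL_3$]{Adjoint lifting for $\GL_3$ from the elliptic terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

This paper gives a simpler proof of Gan's theorem \cite{G} on the adjoint lifting from $\GL_3$ to $\GL_8$. Gan observed that the adjoint representation is the composite
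\begin{equation} \label{E:seq}
\begin{CD}
\GL_3(\C) @>>> \PGL_3(\C) @>\xi>> \Spin_8(\C) @>>> \SO_8(\C) @>>> \GL_8(\C),
\end{CD}
\end{equation}
in which $\xi$ exhibits $H=\SL_3$ as an endoscopic group of $G=\PGSO_8$, twisted by the triality automorphism $\theta$. From this he obtained the following result \cite[Thm.~7.2]{G}.

\begin{thm} \label{T:main}
Let $k$ be a number field and $\pi$ a cuspidal representation of $\GL_3(\A)$ whose component at some finite place $v_0$ is a discrete series representation. Then there is an isobaric automorphic representation $\Ad(\pi)$ of $\GL_8(\A)$ with the following property. At every finite place $v$ where $\pi_v$ is unramified, with Satake parameter $c(\pi_v)$, the representation $\Ad(\pi)_v$ is unramified with Satake parameter $\Ad(c(\pi_v))$. The infinitesimal characters at the Archimedean places also correspond under $\Ad$.
\end{thm}

The proof in \cite{G} applies the stabilization of the full twisted trace formula \cite{MW}. That theorem depends on the twisted weighted fundamental lemma, whose proof was completed only recently \cite{HD}. The argument of \cite{G} also needs the $K$-forms of $G$, the image of the local transfer map, and the stable multiplicity formula for $\SL_3$. Building on the same stabilization, Gan, Shin and Takanashi \cite{GST} have removed the hypothesis at $v_0$, and Takanashi \cite{T} has determined the fibers and all local components of the lifting. We use $v_0$ in an essential way, and do not recover these extensions.
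\vskip 5pt

Our proof involves only strongly regular elliptic orbital integrals on the geometric side, and never computes a spectral side for $G$. Let $\cK_f$ be the automorphic kernel of a test function $f$ on $G(\A)$ with elliptic support at $v_0$. Then
\[ J_G(f)=\int_{G(k)\backslash G(\A)} \cK_f(x,\theta x)\,dx \]
converges without truncation. For a suitable $f$ it is a constant multiple of the untwisted integral $J_H(\phi)$, where $\phi$ is a transfer of $f$. Suppose that $\pi$ has no lift. Then there is a multiplier $\mu$ which equals $1$ at the parameter of the missing lift, and has absolute value at most $1/2$ on the relevant spectrum of $G$ and on the rest of that of $H$. Apply $\mu^n$ to both sides. The support of the integrand moves into the cusp only linearly in $n$, so these parts of the spectra contribute $O(n^4 2^{-n})$. Thus $J_G$ tends to $0$, while $J_H$ tends to a nonzero cuspidal trace. This is a contradiction.
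\vskip 5pt

This estimate (Proposition \ref{P:simple}) takes the place of the twisted trace formula and of the stabilization of all its remaining terms. Weighted orbital integrals, $K$-forms, the image of transfer and the stable multiplicity formula do not occur. Like the earlier proofs, ours depends on the ordinary fundamental lemma and local transfer, the Kottwitz--Shelstad stabilization of the strongly regular elliptic terms, Langlands' decomposition of $L^2$, and the lifting from $\SO_8$ to $\GL_8$. These results, and some standard facts about $\GL_n$, are stated where they are used. From \cite{MW} we take only a local statement on real groups.
\vskip 5pt

Several of the ideas are borrowed. The factorization \eqref{E:seq}, and the use of $v_0$ to suppress the other endoscopic groups, are Gan's. Test functions with elliptic support come from the simple trace formula of Deligne and Kazhdan \cite{DKV}, which also requires a supercuspidal place. Lindenstrauss--Venkatesh \cite{LV} and Beuzart-Plessis--Liu--Zhang--Zhu \cite{BLZZ} use multipliers to annihilate the continuous spectrum without such a place. We only contract it, and play the powers of a multiplier against the linear growth of their support; this device is Arthur's \cite[\S II.15]{AC}. Finally, we exclude cancellation on $\SL_3$ by means of the leading germ of a generic character. Whittaker functionals play a similar role in \cite{T}.
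\vskip 5pt

The estimate is proved in \S\ref{S:simple}. Background on triality and on $\SL_3$ occupies \S\ref{S:triality} and \S\ref{S:SL3}. We construct $f$ and $\phi$ in \S\ref{S:test}, and prove Theorem \ref{T:main} in \S\ref{S:lifting}.

\section{\bf A Simple Trace Formula} \label{S:simple}

In this section, $G$ is any split semisimple group over $k$ of rank $r$. We fix a pinning, with maximal torus $T$ and Weyl group $W$, and a pinned automorphism $\theta$, which may be trivial. Let $K=\prod_v K_v$ be the standard maximal compact subgroup of $G(\A)$, and put $[G]=G(k)\backslash G(\A)$. We use Tamagawa measures. Let $S$ be a finite set of places containing the Archimedean places and the finite place $v_0$. A {\em test function} is a $K$-finite element of $C_c^{\infty}(G(\A))$ which is bi-invariant under $K^S$.

\subsection{\bf Multipliers}
For $v\notin S$, let $X_v=T^{\vee}/W$, and let $\cM_v$ be the spherical Hecke algebra, viewed as an algebra of functions on $X_v$. For Archimedean $v$, put
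\[ \mathfrak h_v=(X_*(T)\otimes\R)^{[k_v:\R]},\qquad W_v=W^{[k_v:\R]},\qquad X_v=\mathfrak h_{v,\C}^*/W_v, \]
and let $\cM_v$ consist of the Fourier--Laplace transforms of the functions in $C_c^{\infty}(\mathfrak h_v)^{W_v}$. Taking products over these two kinds of places gives a space $X=\prod X_v$ and an algebra $\cM=\bigotimes'\cM_v$ of continuous functions on it. An irreducible representation $\sigma$ of $G(\A)$ with $\sigma^{K^S}\neq 0$ has a {\em parameter} $c(\sigma)\in X$, made of its infinitesimal characters and Satake parameters.
\vskip 5pt

Let $\mu\in\cM$ and let $f$ be a test function. Convolution outside $S$ and Arthur's multiplier theorem \cite[Thm.~III.4.2]{A} at infinity produce a test function $\mu\star f$ such that
\[ \sigma(\mu\star f)=\mu(c(\sigma))\cdot\sigma(f) \quad\text{for all such $\sigma$.} \]
The components of $f$ at the finite places of $S$ are unchanged. Arthur's theorem also says that $\mu$ increases the radius of the Archimedean support by at most a constant. Hence there is a compact set $C\subset G(\A)$, depending on $\mu$ and $f$, with
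\begin{equation} \label{E:support}
{\rm supp}(\mu^n\star f)\subset C^n \qquad (n\geq 1).
\end{equation}

Passage to the Hermitian dual induces an involution $c\mapsto c^*$ of $X$. Call $\Sigma\subset X$ {\em tame} if it is closed, its points are fixed by $*$, their Archimedean components have bounded real parts, and its image in $X_v$ is relatively compact for each $v\notin S$. A finite union of tame sets is tame.

\begin{lemma} \label{L:SW}
If $\Sigma$ is tame and $c=c^*\notin\Sigma$, then some $\mu\in\cM$ satisfies $\mu(c)=1$ and $|\mu|\leq 1/2$ on $\Sigma$.
\end{lemma}

\begin{proof}
The space $\Sigma\cup\{c\}$ is locally compact, and $c$ is isolated in it. On this space, the elements of $\cM$ vanish at infinity, separate points and have no common zero. They are stable under complex conjugation, because $x\mapsto\overline{\mu(x^*)}$ belongs to $\cM$ whenever $\mu$ does. By the Stone--Weierstrass theorem, some $\mu$ is uniformly within $1/4$ of the characteristic function of $\{c\}$. Divide it by $\mu(c)$.
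\end{proof}

\subsection{\bf The spectrum}
By Langlands \cite{L1}, $L^2([G])$ is a direct integral of representations ${\rm Ind}_P^G(\tau_{\lambda})$. Here $\tau$ lies in the discrete spectrum of a Levi factor $M$ of $P$, and $\lambda\in i\mathfrak a_M^*$. We call $\{{\rm Ind}_P^G(\tau_\lambda)\}_{\lambda}$ a {\em family}; when $M=G$ it is a single discrete representation.
\vskip 5pt

Given a test function $f$, fix an idempotent $e$ with $e*f*e=f$, defined by a finite set of $K_{\infty}$-types and an open compact subgroup containing $K^S$. Consider the families not killed by $e$. Their members are unitary and contain one of the given $K_\infty$-types, so their Satake parameters and the real parts of their infinitesimal characters are bounded. In each family the infinitesimal character is a proper function of $\lambda$, and only finitely many families meet a given bounded set of infinitesimal characters (see \cite{Mu}). Consequently, the parameters of any collection of these families form a tame set.
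\vskip 5pt

Let $V$ be a finite sum, possibly zero, of irreducible cuspidal subrepresentations of $L^2([G])$ with $K^S$-fixed vectors. We write $\Sigma(f,V)$ for the tame set of parameters of those families in $V^{\perp}$ which are not killed by $e$.

\subsection{\bf The limit formula}
Call $\delta\in G(k_{v_0})$ {\em elliptic} if $\delta\theta$ is strongly regular semisimple and its centralizer in $G$ is anisotropic over $k_{v_0}$. Such a $\delta$ lies in no proper $\theta$-stable parabolic subgroup. Call a test function {\em elliptic} if every point of its support has an elliptic component at $v_0$. Put
\[ \cK_f(x,y)=\sum_{\gamma\in G(k)}f(x^{-1}\gamma y),\qquad J_G(f)=\int_{[G]}\cK_f(x,\theta x)\,dx. \]
For elliptic $f$ the integrand has compact support, as Step 1 below shows.

\begin{prop} \label{P:simple}
Let $f$ be an elliptic test function and let $V$ be as above. Suppose that $\mu\in\cM$ equals $1$ at the parameters of $V$, and that $|\mu|\leq 1/2$ on $\Sigma(f,V)$. Then
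\[ \lim_{n\to\infty}J_G(\mu^n\star f)=
\begin{cases} 0 & \text{if $V=0$;}\\ \tr(f\,|\,V) & \text{if $\theta=1$.}\end{cases} \]
\end{prop}

\begin{proof}
Write $\cK_n$ for the kernel of $\mu^n\star f$. All implied constants are independent of $n$.
\vskip 5pt

\noindent{\em Step 1: the support.}
Define $\exp: X_*(T)\otimes\R\to T(k_{\infty})$ diagonally, so that $|\chi(\exp Y)|_{\A}=e^{\chi(Y)}$ for $\chi\in X^*(T)$. By reduction theory, there is a compact set $U\subset G(\A)$ such that the sets $\exp(Y)U$, with $Y$ dominant, cover $[G]$. Suppose that $Y$ is dominant, $x\in\exp(Y)U$ and $\cK_n(x,\theta x)\neq 0$. We claim that $Y=O(n)$.

By \eqref{E:support}, there is a $\gamma\in G(k)$, elliptic at $v_0$, with
\[ g:=\exp(-Y)\,\gamma\,\exp(\theta Y)\in U\,C^n\,\theta(U)^{-1}. \]
Consider the irreducible representation of $G$ of highest weight $\lambda$, with a $k$-basis of weight vectors containing a highest weight vector $u_\lambda$. Let $\beta$ be the weight of a basis vector occurring in $\gamma u_{\lambda}$. By the product formula, the corresponding matrix entry of $g$ is an idele of norm $e^{\lambda(\theta Y)-\beta(Y)}$. Since $g$ is a product of $n+2$ elements of a fixed compact set, we obtain
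\begin{equation} \label{E:weights}
\lambda(\theta Y)-\beta(Y)\leq O(n).
\end{equation}

We use this twice. First, $\beta(Y)\leq\lambda(Y)$, so $\varpi(\theta Y-Y)\leq O(n)$ for every fundamental weight $\varpi$. These $r$ numbers have sum zero, because $\theta$ permutes the fundamental weights. Hence $\theta Y-Y=O(n)$.

Next, let $I$ be a $\theta$-orbit of simple roots, and take for $\lambda$ a positive multiple of $\sum_{\alpha\in I}\varpi_{\alpha}$, so that $\lambda(\theta Y)=\lambda(Y)$. The stabilizer of the line through $u_{\lambda}$ is a proper $\theta$-stable parabolic subgroup. It does not contain $\gamma$, so we can choose $\beta\neq\lambda$. Then $\lambda-\beta$ is a sum of simple roots, at least one of which is in $I$. By \eqref{E:weights}, $\alpha(Y)=O(n)$ for one $\alpha\in I$. Since $\theta Y-Y=O(n)$, this holds for all $\alpha\in I$. The claim follows.

Thus, for some constant $A>0$, the function $\cK_n(x,\theta x)$ is supported in the image $\Omega_n\subset[G]$ of the sets $\exp(Y)U$ with $Y$ dominant and $\|Y\|\leq An$. The $\Omega_n$ increase to $[G]$. Each $\Omega_n$ is covered by the images of $O(n^r)$ left translates of a fixed compact set $U'$, and so is $\theta(\Omega_n)$.
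\vskip 5pt

\noindent{\em Step 2: a Hilbert--Schmidt bound.}
Fix $f'\in C_c(G(\A))$. Put $h=f'*f'^{*}$ and $B={\rm supp}(h)$. For $a\in G(\A)$ and $x\in aU'$, we have
\[ \|\cK_{f'}(x,\cdot)\|_2^2=\cK_h(x,x)\leq\|h\|_{\infty}\sum_{\gamma\in G(k)}1_{aU'B}(\gamma x). \]
The integral of the right side over $[G]$ is $\|h\|_\infty\,{\rm vol}(U'B)$, which does not depend on $a$. The same argument applies in the other variable. Therefore
\begin{equation} \label{E:HS}
\int_{\Omega_n}\|\cK_{f'}(x,\cdot)\|_2^2\,dx=O(n^r),\qquad
\int_{\Omega_n}\|\cK_{f'}(\cdot,\theta x)\|_2^2\,dx=O(n^r).
\end{equation}

\noindent{\em Step 3: the limit.}
Let $R$ be the regular representation on $L^2([G])$, and $P_V$ the orthogonal projection onto $V$. Let $N$ be the operator given by multiplication by $\mu$ on the families defining $\Sigma(f,V)$, and by $0$ on all other families. It commutes with $R$, has norm at most $1/2$, and satisfies
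\[ R(\mu^n\star f)=R(f)P_V+N^nR(f). \]
By Dixmier--Malliavin \cite{DM}, $f$ is a finite sum $\sum_i f_i'*f_i''$ with $f'_i,f''_i\in C_c^{\infty}(G(\A))$. Then $N^nR(f)=\sum_iR(f'_i)N^nR(f''_i)$. Writing $\cK^V$ for the kernel of $R(f)P_V$ and comparing continuous kernels, we get
\[ |\cK_n(x,y)-\cK^V(x,y)|\leq 2^{-n}\sum_i\|\cK_{f'_i}(x,\cdot)\|_2\,\|\cK_{f''_i}(\cdot,y)\|_2. \]
Step 1, the bounds \eqref{E:HS} and the Cauchy--Schwarz inequality now give
\[ J_G(\mu^n\star f)=\int_{\Omega_n}\cK^V(x,\theta x)\,dx+O(n^r2^{-n}). \]
Finally, $\cK^V(x,y)=\sum_{\varphi}(R(f)\varphi)(x)\,\overline{\varphi(y)}$, where $\varphi$ runs over an orthonormal basis of the finite-dimensional space $eV$. Both assertions follow on letting $n\to\infty$.
\end{proof}

\section{\bf Triality and Twisted Endoscopy} \label{S:triality}

From now on, $G$ is the split group $\PGSO_8$ and $\theta$ is a pinned automorphism of order $3$. We also write $\theta$ for the dual automorphism of $G^{\vee}=\Spin_8(\C)$. The notation of \S\ref{S:simple} applies both to $(G,\theta)$ and to $(H,1)$, where $H=\SL_3$.

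\subsection{\bf The endoscopic group $\SL_3$}
The group $(T^{\vee})^{\theta}$ is a maximal torus of $(G^\vee)^\theta={\rm G}_2(\C)$, with Weyl group $W^{\theta}$. Three short roots with sum zero identify it with $\{(t_1,t_2,t_3):t_1t_2t_3=1\}$. The long roots are then the $t_i/t_j$, and $W^{\theta}=S_3\times\{\pm1\}$. In ${\rm Lie}(G^{\vee})$, each long root space is a line fixed by $\theta$, and each short root space is the regular representation of $\langle\theta\rangle$.
\vskip 5pt

Let $\zeta$ be a primitive cube root of unity, and put $s=(1,\zeta,\zeta^2)$. Then $s\theta$ fixes a line in each short root space, and nothing in the long root spaces. Its centralizer is connected by Steinberg's theorem \cite[\S 1.1]{KS}, since $G^{\vee}$ is simply connected. The short roots generate the character lattice, so this centralizer is $\PGL_3(\C)$. We let $\xi$ be its inclusion in $G^\vee$. The weights of $(T^\vee)^\theta$ in the standard representation of $G^{\vee}$ are the six short roots and $0$ (twice). Hence the composite \eqref{E:seq} is $\Ad$.
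\vskip 5pt

Thus $(H,s,\xi)$ is an elliptic endoscopic datum for $(G,\theta)$. Dual to $\xi$ is a surjection $\eta:T\to T_H$ with kernel $(1-\theta)T$. The induced map $\xi:X_H\to X_G$ commutes with $*$, and on each factor it is proper with finite fibers. It therefore carries tame sets to tame sets. If $\mu\in\cM_G$, then $\mu\circ\xi\in\cM_H$.
\vskip 5pt

By the same connectedness, every endoscopic datum $H'$ for $(G,\theta)$ is split. It is determined by a semisimple class $s'\theta$, or equivalently by a $W^{\theta}$-orbit in
\[ Q=T^{\vee}/(1-\theta)T^{\vee}=(T^{\vee})^{\theta}/\langle(\zeta,\zeta,\zeta)\rangle . \]
We do not need a list of these data. We note only that the orbit of $s$ in $Q$ is $\{s,s^{-1}\}$, which has two elements, so that
\begin{equation} \label{E:stab}
\text{the stabilizer of $s\in Q$ in $W^{\theta}$ is the Weyl group $W_H$ of $H$.}
\end{equation}

\subsection{\bf Transfer factors} \label{SS:factors}
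Let $F=k_v$, and let $\delta\in G(F)$ be such that $\delta\theta$ is strongly regular; we then call $\delta$ strongly regular. The centralizer $T_{\delta}$ of $\delta\theta$ is a form of the torus $T^{\theta}$, whose dual is $Q$. An element $\gamma\in H(F)$ is a {\em norm} of $\delta$ if, for some $t\in T(\overline F)$, the element $\delta$ is $\theta$-conjugate to $t$ and $\gamma$ is conjugate to $\eta(t)$ over $\overline F$. A function $\phi\in C_c^\infty(H(F))$ is a {\em transfer} of $f\in C_c^\infty(G(F))$ if
\begin{equation} \label{E:transfer}
\cSO(\gamma,\phi)=\sum_{\delta}\Delta(\gamma,\delta)\,\cO^{\theta}(\delta,f)
\end{equation}
for all strongly $G$-regular $\gamma$. Here $\cSO$ and $\cO^\theta$ are the unnormalized stable and twisted orbital integrals, and $\delta$ runs over the $\theta$-conjugacy classes with norm $\gamma$. The same definitions apply to any $H'$. We need two properties of the transfer factor $\Delta$ of \cite{KS}.

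\begin{itemize}
\item[(a)] A norm $\gamma\in H'(F)$ of $\delta$ identifies $T_{\delta}^{\vee}$ with $Q$, up to $W_{H'}$. This turns $s'$ into a Galois-invariant element $\kappa_{\gamma}\in T_{\delta}^{\vee}$, and so into a character of $H^1(F,T_{\delta})$. On the stable class of $\delta$, the function $\Delta(\gamma,\cdot)$ transforms by this character \cite[\S 5.1]{KS}.
\vskip 5pt

\item[(b)] After multiplying $\Delta$ by a constant, we have $\Delta(\eta(t),t)>0$ for all strongly regular $t\in T(F)$. Indeed, for these pairs all the tori in \cite[Chap.~4]{KS} are split. With trivial $\chi$-data, the cocycles and characters defining $\Delta_{\rm I}$, $\Delta_{\rm II}$ and $\Delta_{\rm III}$ are then trivial, and $\Delta_{\rm IV}$ is positive.
\end{itemize}

We use the normalization (b) for $v\in S$, and the usual unramified normalization for $v\notin S$.

\subsection{\bf Results from the theory of endoscopy}
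We shall use the following three theorems.

\begin{itemize}
\item[(E1)] {\em Transfer and the fundamental lemma} \cite{N,W,Sh,LMW,LW}. Every $f\in C_c^{\infty}(G(k_v))$ has a transfer to each $H'$. If $v$ is finite, of any residue characteristic, and $f$ is spherical, then the image of $f$ under the natural map of spherical Hecke algebras is a transfer. For $H'=H$ this image is $f\circ\xi$.
\vskip 5pt

\item[(E2)] {\em Archimedean spectral transfer} \cite[I.2.8, IV.3.3, IV.3.4]{MW}. Let $v$ be Archimedean, so that conjugacy and stable conjugacy agree for regular semisimple elements of $H(k_v)$. A $K_v$-finite function $f$ has a $K_{H,v}$-finite transfer $f^H$. If $\sigma$ is an irreducible representation of $H(k_v)$ with infinitesimal character $\lambda$, then $f\mapsto\tr\sigma(f^H)$ is a finite linear combination of twisted characters of representations with infinitesimal character $\xi(\lambda)$. In particular, it is continuous on $C_c^\infty(G(k_v))$.
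\vskip 5pt

\item[(E3)] {\em Stabilization of the strongly regular elliptic terms} \cite[Chaps.~6--7]{KS}. There are nonzero constants $\iota(H')$ such that, for each elliptic $f=\bigotimes f_v$,
\[ J_G(f)=\sum_{H'}\iota(H')\sum_{\gamma}\cSO(\gamma,f^{H'}). \]
Here $H'$ runs over the elliptic endoscopic data, $f^{H'}$ is a product of local transfers, and $\gamma$ runs over the stable classes of strongly $G$-regular elements of $H'(k)$ whose centralizer is anisotropic over $k$.
\end{itemize}

\begin{lemma} \label{L:mult}
Let $v$ be Archimedean and $\mu\in\cM_{G,v}$. If $\phi$ is a $K_{H,v}$-finite transfer of a $K_v$-finite function $f$, then $(\mu\circ\xi)\star\phi$ is a transfer of $\mu\star f$.
\end{lemma}

\begin{proof}
Let $\sigma$ be tempered, with infinitesimal character $\lambda$. By (E2), both $(\mu\star f)^H$ and $(\mu\circ\xi)\star\phi$ have trace $\mu(\xi(\lambda))\,\tr\sigma(\phi)$ on $\sigma$. Functions with the same tempered traces have the same orbital integrals.
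\end{proof}

\section{\bf Cuspidal Spectrum of $\SL_3$} \label{S:SL3}

Let $\pi$ be as in Theorem \ref{T:main}. After a twist by a power of $|\det|$, we may assume that it is unitary. From now on, $S$ contains all places where $\pi$ is ramified, and is large enough that
\begin{equation} \label{E:class}
\A^{\times}=k^{\times}\cdot k_S^{\times}\cdot\prod_{v\notin S}\mathfrak o_v^{\times}.
\end{equation}
We write $c(\pi)\in X_H$ for the image of the parameter of $\pi$, and put $c=\xi(c(\pi))\in X_G$.
\vskip 5pt

We use two standard facts on restriction; see \cite{HS}. Every cuspidal representation $\sigma$ of $H(\A)$ is a constituent of a unitary cuspidal representation $\tilde\sigma$ of $\GL_3(\A)$. The constituents of $\tilde\sigma_v|_{H(k_v)}$ are permuted transitively by the finite group $\GL_3(k_v)/k_v^{\times}H(k_v)$, which is trivial for Archimedean $v$.

\subsection{\bf Balanced functions}
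Call $\phi_v\in C_c^{\infty}(H(k_v))$ {\em balanced} if all its $\GL_3(k_v)$-conjugates have the same orbital integrals. Averaging over representatives of the finite group above makes any function balanced, without changing its stable orbital integrals. If $\phi_v$ is balanced and $\tilde\sigma_v|_{H(k_v)}$ has length $\ell$, then
\begin{equation} \label{E:balanced}
\tr\sigma_v(\phi_v)=\frac1\ell\int_{H(k_v)}\Theta_{\tilde\sigma_v}(x)\,\phi_v(x)\,dx,
\end{equation}
where $\Theta$ denotes the Harish-Chandra character.

\begin{lemma} \label{L:stable}
Let $\phi=\bigotimes\phi_v$ be an elliptic test function on $H(\A)$ which is balanced at each $v\in S$. Then $J_H(\phi)=\sum_{\gamma}\cSO(\gamma,\phi)$, where $\gamma$ runs over the stable classes in $H(k)$ with irreducible characteristic polynomial.
\end{lemma}

\begin{proof}
We compute
\[ I=\int_{[\PGL_3]}\sum_{\gamma\in H(k)}\phi(x^{-1}\gamma x)\,dx \]
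in two ways. For regular semisimple elements of $H$, stable conjugacy is $\GL_3$-conjugacy, both locally and globally. Each $\gamma$ that contributes generates a cubic field $E$, and its centralizer ${\rm Res}_{E/k}\mathbb G_m/\mathbb G_m$ has Tamagawa number $3$. Unfolding therefore gives $I=3\sum_{\gamma}\cSO(\gamma,\phi)$.

On the other hand, $[\PGL_3]$ has volume $3$ and $[H]$ has volume $1$. So $I/3$ is an average of the numbers $J_H(\phi^a)$, where $a\in\GL_3(\A)$ and $\phi^a(y)=\phi(a^{-1}ya)$. By \eqref{E:class}, we have $a\in\GL_3(k)H(\A)\,b$ for some $b\in\GL_3(k_S)\prod_{v\notin S}\GL_3(\mathfrak o_v)$, and then $J_H(\phi^a)=J_H(\phi^b)$. Spherical functions on $H(k_v)$ are invariant under conjugation by $\GL_3(\mathfrak o_v)$, and $\phi$ is balanced in $S$. Hence $\phi^b$ and $\phi$ have the same orbital integrals, and $J_H(\phi^b)=J_H(\phi)$.
\end{proof}

\subsection{\bf The fiber over $c$}
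Let $V$ be the sum of all irreducible cuspidal subrepresentations $\sigma\subset L^2([H])$ which have $K_H^S$-fixed vectors and satisfy $\xi(c(\sigma))=c$.

\begin{lemma} \label{L:finite}
The representation $V$ has finite length, and contains a constituent of $\pi|_{H(\A)}$.
\end{lemma}

\begin{proof}
Take a nonzero form in $\pi$ which is spherical outside $S$. By \eqref{E:class}, one of its $\GL_3(k_S)$-translates has nonzero restriction to $H(\A)$. This proves the second assertion.

Let $\sigma\subset V$ be irreducible. Its infinitesimal character lies in a finite set, and hence so does $\sigma_{\infty}$. By Harish-Chandra's finiteness theorem for automorphic forms, it is enough to bound the level of $\sigma$ at the set $S_f$ of finite places of $S$.

Outside $S$, the pairs $\tilde\sigma\times\tilde\sigma^{\vee}$ and $\pi\times\pi^{\vee}$ have the same local factors, namely those of $1\oplus\Ad(c(\pi_v))$. At infinity, the factors of $\tilde\sigma\times\tilde\sigma^\vee$ depend only on $\sigma_\infty$. Comparing the two Rankin--Selberg functional equations, we see that the function
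\[ \prod_{v\in S_f}\gamma(z,\tilde\sigma_v\times\tilde\sigma_v^{\vee},\psi_v) \]
belongs to a finite set independent of $\sigma$. As $z\to+\infty$, its factor at $v$ is asymptotic to a nonzero constant times $q_v^{-(a_v+d_v+9n_v)z}$. Here $a_v\geq0$ is the conductor exponent of $\tilde\sigma_v\times\tilde\sigma_v^{\vee}$, $d_v\geq0$ is the degree of its $L$-factor, and $n_v$ depends only on the additive character $\psi_v$. Hence the $a_v$ are bounded.

By Bushnell--Henniart \cite[Cor.~A]{BH}, some character twist of $\tilde\sigma_v$ has conductor exponent at most $2a_v/3$. Being generic, this twist has a nonzero vector fixed by a principal congruence subgroup of bounded level \cite{JPSS}. So $\sigma_v$ has a nonzero vector fixed by one of finitely many conjugates of a fixed open subgroup of $H(k_v)$, as required.
\end{proof}

\subsection{\bf Characters near the identity}
Let $D$ denote the Weyl discriminant of $\GL_3$.

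\begin{lemma} \label{L:germ}
Let $F=k_v$, and let $\tau$ be an irreducible unitary generic representation of $\GL_3(F)$.
\begin{itemize}
\item[(i)] As $t\to1$ through regular elements of $T_H(F)$, one has $|D(t)|^{1/2}\,\Theta_{\tau}(t)\to6$.
\item[(ii)] Let $F$ be non-Archimedean and $E/F$ a cubic field extension. On the regular elements of $E^{\times}\subset\GL_3(F)$ near $1$, the character $\Theta_{\tau}$ is constant. The constant is positive if $\tau$ is a discrete series representation, and zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The normalized character of ${\rm Ind}_P(\rho)$ at $t$ is
\[ \sum_{w\in W_M\backslash S_3}|D_M(wt)|^{1/2}\,\Theta_{\rho}(wt), \]
where $M$ is the Levi factor of $P$. If $\rho$ is one-dimensional, this tends to $6$ when $P$ is a Borel subgroup, and to $0$ otherwise. For non-Archimedean $F$, the character $\Theta_{\tau}$ agrees near $1$ with a linear combination of the characters of the ${\rm Ind}_P(1)$, by \cite{H}. The coefficient of the Borel subgroup is the dimension of the space of Whittaker functionals \cite{R,V}, which is $1$.

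For Archimedean $F$, either $\tau$ is a principal series, or $F=\R$ and $\tau$ is induced from a discrete series representation of $\GL_2\times\GL_1$. In the second case the sum has three terms. Each tends to $2$, since a discrete series representation of $\GL_2(\R)$ has normalized character $2e^{-m|u|}$ at ${\rm diag}(e^u,e^{-u})$, for some $m\geq 1$.
\vskip 5pt

(ii) If $\tau$ is not a discrete series representation, then it is properly induced, and $\Theta_\tau$ vanishes on elliptic elements. Otherwise, by the Jacquet--Langlands correspondence \cite{DKV}, $\Theta_{\tau}$ agrees on elliptic elements with $(-1)^{3-1}$ times the character of a finite-dimensional smooth representation of the unit group of a division algebra. Near $1$, that character equals the dimension.
\end{proof}

\section{\bf Test Functions} \label{S:test}

\begin{prop} \label{P:test}
There are elliptic test functions $f$ on $G(\A)$ and $\phi$ on $H(\A)$ such that
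\begin{itemize}
\item[(i)] $J_G(\mu\star f)=\iota(H)\cdot J_H((\mu\circ\xi)\star\phi)$ for all $\mu\in\cM_G$;
\item[(ii)] $\tr(\phi\,|\,V)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
Outside $S$, let $f_v$ and $\phi_v$ be the units of the spherical Hecke algebras. For $v\in S$, we shall choose $f_v$ and take for $\phi_v$ a balanced transfer of it. Below, $\sigma$ runs over the constituents of $V$. There are finitely many by Lemma \ref{L:finite}, so Lemma \ref{L:germ} applies uniformly to all the $\tilde\sigma_v$.
\vskip 5pt

\noindent{\em The place $v_0$.}
Let $F=k_{v_0}$, let $E/F$ be the unramified cubic extension, and let $T_E\subset H$ be its norm one torus. Frobenius acts on $X_*(T_E)$ by an element $w\in W_H$ of order $3$. Choose a maximal $F$-torus of $G^{\theta}={\rm G}_2$ with the same Galois action, and let $T'$ be its centralizer in $G$. Then $T'/(1-\theta)T'\simeq T_E$, and the map $T'(F)\to T_E(F)$ is open. So all strongly $G$-regular elements of $T_E(F)$ near $1$ are norms. Fix a nonempty compact open set $\Omega$ of such elements. We take it so small that no two of its elements are conjugate under $W^{\theta}$, and so close to $1$ that Lemma \ref{L:germ}(ii) holds on it for every $\tilde\sigma_{v_0}$.

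A locally constant function of compact support on the space of strongly regular $\theta$-conjugacy classes is the orbital integral of a function supported on the same classes. So we can choose $f_{v_0}$, supported on the elements with a norm in $\Omega$, such that
\[ \cO^{\theta}(\delta,f_{v_0})=\Delta(\gamma,\delta)^{-1}\quad\text{whenever $\delta$ has the norm $\gamma\in\Omega$.} \]
For such a $\delta$, the lattice $X_*(T_{\delta})$ is $\Z[\zeta]$, with Frobenius acting by $\zeta$. Hence $\delta$ is elliptic and $H^1(F,T_{\delta})\simeq\Z/3\Z$. The three characters of this group correspond to the three Galois-invariant elements of $T_{\delta}^{\vee}$. Since $H^1(F,{\rm G}_2)=1$, the classes in the stable class of $\delta$ form a torsor under all of $H^1(F,T_{\delta})$.

Now let $\gamma'$ be a norm of $\delta$ in any endoscopic group $H'$. By \S\ref{SS:factors}(a), the right side of \eqref{E:transfer} at $\gamma'$ is a multiple of the sum of the character $\kappa_{\gamma'}\kappa_{\gamma}^{-1}$ over $H^1(F,T_{\delta})$. So it vanishes unless $\kappa_{\gamma'}=\kappa_{\gamma}$. In that case $s'$ is in the orbit of $s$, so that $H'=H$, and then $\gamma'$ is stably conjugate to $\gamma$ by \eqref{E:stab}.

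Thus $f_{v_0}$ has transfer $0$ to every $H'\neq H$. For $H$ itself, we may take $\phi_{v_0}$ supported on the stable classes meeting $\Omega$, with stable orbital integral $3$ on each of them. By \eqref{E:balanced}, Lemma \ref{L:germ}(ii) and the Weyl integration formula,
\begin{equation} \label{E:pos1}
\tr\sigma_{v_0}(\phi_{v_0})\geq0,\quad\text{with strict inequality if $\sigma$ is a constituent of $\pi|_{H(\A)}$.}
\end{equation}

\noindent{\em The other places of $S$.}
Let $v\in S\smallsetminus\{v_0\}$ and $F=k_v$. Consider the open convex cone
\[ \Gamma=\{z\in\C^{\times}:|\arg z|<1/|S|\}. \]
By Lemma \ref{L:germ}(i), there is a $W^{\theta}$-stable open neighborhood $\cN$ of $1$ in $T_H(F)$ such that every $\Theta_{\tilde\sigma_v}$ takes values in $\Gamma$ on the regular elements of $\cN$. The $\theta$-conjugates of the strongly regular $t\in T(F)$ with $\eta(t)\in\cN$ form an open subset of $G(F)$. Let $f_v\geq0$ be a nonzero function supported in it.

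Each such $t$ has a single class in its stable class, since $T^{\theta}$ is a split torus. Its norms are stably conjugate to elements of $W^{\theta}\cdot\eta(t)\subset\cN$. By \S\ref{SS:factors}(b), the stable orbital integrals of $\phi_v$ are therefore nonnegative, not all zero, and supported on the classes meeting $\cN$. So \eqref{E:balanced} and the Weyl integration formula give
\begin{equation} \label{E:pos2}
\tr\sigma_v(\phi_v)\in\Gamma\quad\text{for every $\sigma$.}
\end{equation}
If $v$ is Archimedean, then \eqref{E:pos2} is an open condition on $f_v$, by (E2). We replace $f_v$ by a nearby $K_v$-finite function, and $\phi_v$ by a $K_{H,v}$-finite transfer of it.
\vskip 5pt

\noindent{\em Conclusion.}
By \eqref{E:pos1} and \eqref{E:pos2}, each $\tr\sigma(\phi)$ is either zero or has argument less than $1$ in absolute value. It is nonzero for the constituent of $\pi$ supplied by Lemma \ref{L:finite}. Hence $\tr(\phi\,|\,V)$ has positive real part, which proves (ii).

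For (i), we may assume that $\mu$ is a pure tensor. By (E1) and Lemma \ref{L:mult}, the function $(\mu\circ\xi)\star\phi$ is a transfer of $\mu\star f$ at every place. The components at the finite places of $S$ have not changed. Hence only $H$ contributes to (E3), and Lemma \ref{L:stable} identifies its contribution with $\iota(H)\cdot J_H((\mu\circ\xi)\star\phi)$. The sums over $\gamma$ in these two statements agree, because $\phi_{v_0}$ is supported on strongly $G$-regular elliptic elements.
\end{proof}

\section{\bf Adjoint Lifting of $\GL_3$} \label{S:lifting}

By an {\em $S$-lift} of $\pi$, we mean an automorphic representation of $\GL_8(\A)$ which is unramified outside $S$, and whose Satake parameters outside $S$ and infinitesimal characters are given by $\Ad(c(\pi))$.

\subsection{\bf Known liftings}

\begin{lemma} \label{L:known}
An $S$-lift of $\pi$ exists in each of the following cases:
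\begin{itemize}
\item[(i)] $c$ is the parameter of a member of a family in $L^2([G])$;
\item[(ii)] $c=\xi(c')$, where $c'$ is the parameter of a member of a family in $L^2([H])$ orthogonal to the cusp forms.
\end{itemize}
\end{lemma}

\begin{proof}
Recall from \cite{L2} that the automorphic representations are exactly the constituents of representations induced from cuspidal representations of Levi subgroups.
\vskip 5pt

(i) There is a nonzero $K^S$-invariant automorphic eigenform on $G(\A)$ with parameter $c$. The similitude character embeds the cokernel of $\SO_8(\A)\to G(\A)$ in $\A^{\times}/\A^{\times2}$. By \eqref{E:class}, some $G(k_S)$-translate of this form therefore has nonzero pullback to $\SO_8(\A)$. We get an automorphic representation of $\SO_8(\A)$, unramified outside $S$, whose parameter is the image of $c$. Its cuspidal support lives on a product of general linear groups and a split group $\SO_{2m}$.

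By Cai--Friedberg--Kaplan \cite[main theorem and \S 2]{CFK}, a cuspidal representation of split $\SO_{2m}$ has an automorphic lift to $\GL_{2m}$. The lift is compatible with the local lifting at infinity, and at all finite places outside a prescribed nonempty finite set containing the ramified places. (Their proof uses the converse theorem and not the trace formula.) We apply this with the set $S_f$, and induce to $\GL_8$ together with the general linear factors and their contragredients. A constituent which is unramified outside $S$ is an $S$-lift.
\vskip 5pt

(ii) Here the cuspidal support lies on a proper Levi subgroup of $H$. So $c'$ is the image of the parameter of $\tau\boxplus1$, for an isobaric representation $\tau$ of $\GL_2(\A)$ which is unramified outside $S$. If ${\rm ad}(\tau)$ denotes the Gelbart--Jacquet lift \cite{GJ} of $\tau$ to $\GL_3$, then ${\rm ad}(\tau)\boxplus\tau\boxplus\tau^{\vee}\boxplus1$ is an $S$-lift.
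\end{proof}

\subsection{\bf Proof of Theorem \ref{T:main}}
Suppose that $\pi$ has no $S$-lift. Take $f$ and $\phi$ from Proposition \ref{P:test}, and consider the tame set
\[ \Sigma=\Sigma(f,0)\,\cup\,\xi\bigl(\Sigma(\phi,V)\bigr)\subset X_G. \]
By Lemma \ref{L:known} and the definition of $V$, it does not contain $c$. Also $c=c^*$, since $\pi$ is unitary. Lemma \ref{L:SW} gives $\mu\in\cM_G$ with $\mu(c)=1$ and $|\mu|\leq1/2$ on $\Sigma$. We apply Proposition \ref{P:simple} to $(G,\theta)$ with the multiplier $\mu$, and to $(H,1)$ with the multiplier $\mu\circ\xi$. Together with Proposition \ref{P:test}, this yields
\[ 0=\lim_{n\to\infty}J_G(\mu^n\star f)=\iota(H)\lim_{n\to\infty}J_H((\mu\circ\xi)^n\star\phi)=\iota(H)\cdot\tr(\phi\,|\,V)\neq0. \]
This contradiction shows that an $S$-lift exists. The isobaric sum of its cuspidal support is again an $S$-lift, which we call $\Ad(\pi)$.
\vskip 5pt

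An isobaric representation is determined by its components at almost all places \cite[Thm.~4.4]{JS}, so $\Ad(\pi)$ does not depend on $S$. Let $v$ be any finite place where $\pi_v$ is unramified. The primes other than $v$ generate the ideal class group, so $S$ can be chosen to satisfy \eqref{E:class} without containing $v$. Hence $\Ad(\pi)_v$ is unramified, with Satake parameter $\Ad(c(\pi_v))$. \qed

\end{document}
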